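# Sequential Algorithms for Testing Closeness of Markov Chains

Claude

*Autonomous unpublished manuscript*

## Abstract

Can the freedom to choose when to stop save more than a constant factor in testing closeness? For independent samples it cannot, in the worst case. We show that for Markov data it reduces the dependence on the risk $\delta$ from $1/\delta$ to $\log(1/\delta)$.

We observe one trajectory from each of two unknown irreducible chains on $\{1,\dots,n\}$, started at the same state, and must decide whether the chains are equal or $\varepsilon$-far. Let $\pi_*$ bound their stationary probabilities from below. We prove that the batch sample complexity is $\tilde\Theta\big((\sqrt{n/\delta}+1/\delta)/(\varepsilon\pi_*)\big)$. A sequential algorithm needs only $\tilde{\mathcal O}\big(\sqrt n\log(1/\delta)/(\varepsilon\pi_*)\big)$ expected steps, without knowing $\pi_*$, and this is optimal up to logarithmic factors. We assume nothing about reversibility, mixing, hitting or cover times.

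For reversible chains our distance is equivalent to that of Daskalakis, Dikkala and Gravin. In particular, testing closeness of symmetric chains in their model takes $\tilde\Theta(n^{3/2}/\varepsilon)$ steps at constant risk.

## 1 Introduction

How long must we watch two systems before we know whether they obey the same law? When the observations are independent, the answer is well understood. Fawzi, Flammarion, Garivier and Oufkir (2022) asked what is gained by stopping at a data-dependent time. They found a factor $4$ on small alphabets and adaptation to the true distance, but at most a constant factor in the worst case.

Data that arrive one at a time are, however, often dependent. We study the same question for two unknown Markov chains $P$ and $Q$ on $[n]=\{1,\dots,n\}$. Both start from a state $o$ and cannot be restarted. We are promised that $P=Q$ or $d(P,Q)\ge\varepsilon$, for a distance $d$ defined in Sec. 2, and we must be right with probability $1-\delta$. We compare two kinds of testers:

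- a *batch* tester fixes the length of the trajectories in advance;
- a *sequential* tester decides when to stop, and pays the expected length.

The difficulty is that the chains may mix arbitrarily slowly. Even when $P=Q$, the two trajectories can spend nearly all their time in different parts of the state space, where they cannot be compared.

**Contributions.** We determine both sample complexities up to logarithmic factors, for all irreducible chains whose stationary probabilities are at least $\pi_*$.

| Model | Lower bound | Upper bound |
|---|---|---|
| Batch | $\Omega\Big(\dfrac{\sqrt{n/\delta}+1/\delta}{\varepsilon\pi_*}\Big)$ | $\tilde{\mathcal O}\Big(\dfrac{\sqrt{n/\delta}+1/\delta}{\varepsilon\pi_*}\Big)$ |
| Sequential | $\Omega\Big(\dfrac{\sqrt n}{\varepsilon\pi_*}+\dfrac{\log(1/\delta)}{\varepsilon}\Big)$ | $\tilde{\mathcal O}\Big(\dfrac{\sqrt n\,\log(1/\delta)}{\varepsilon\pi_*}\Big)$ |

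*Table 1: Sample complexity of testing closeness of Markov chains. The $\tilde{\mathcal O}$ hides powers of $\log(2/(\varepsilon\pi_*))$ and, in the batch row only, of $\log(1/\delta)$. The lower bounds use reversible chains, which are symmetric when $\pi_*=1/n$.*

These bounds have three consequences.

1. **Sequential testing has an exponential advantage.** For fixed $n,\varepsilon,\pi_*$, a sequential tester reaches risk $e^{-L}$ in $\mathcal O(L)$ expected steps, while a batch tester needs $\Omega(e^L)$ steps. This is essentially the largest gap possible: a $\delta/2$-correct sequential tester, truncated at $2/\delta$ times its worst expected duration, is a $\delta$-correct batch tester.
2. **Without a known bound on $\pi_*$, only sequential testing is possible.** No batch tester exists, yet our sequential tester achieves the rate above. It also adapts to an unknown distance (Theorem 4.4).
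3. **The two-sample problem for symmetric chains is settled up to logarithms.** It takes $\tilde\Theta(n^{3/2}/\varepsilon)$ steps at constant risk, and $\tilde\Theta\big(n^{3/2}/(\varepsilon\sqrt\delta)+n/(\varepsilon\delta)\big)$ steps in the batch setting.

Both upper bounds rest on one subroutine. If the chains are $\varepsilon$-far, they must differ along every long loop of a trajectory that uses few states. Agreement along one such loop therefore certifies closeness. The main work is to show that two independent runs of an arbitrary chain contain a loop on which they can be compared.

**Discussion of the setting and related work.** Daskalakis, Dikkala and Gravin (2018) introduced testing from a single trajectory, with a spectral distance that goes back to Kazakos (1978). They studied identity testing for symmetric chains and proposed the two-sample problem, in a tolerant form, as an open direction. We treat its non-tolerant form.

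Cherapanamjeri and Bartlett (2019) removed the hitting time from the bound for identity testing. Fried and Wolfer (2022) and Wolfer and Watanabe (2023) extended this to reversible chains, under a restriction on the stationary distributions. The idea that it suffices to test on one nearly closed set of states is due to Cherapanamjeri and Bartlett. They compute that set from the known reference chain, which we do not have.

Another line of work uses the largest distance between rows, so that every state must be visited (Wolfer and Kontorovich, 2020; Chan, Ding and Li, 2021; Huleihel and Refael, 2022). Its bounds, including those for closeness, involve mixing or cover times, which are unbounded here even when $\pi_*=1/n$. Sethi et al. (2026) study asymptotically optimal sequential tests on one Markov trajectory. To our knowledge, no earlier two-sample bound avoids mixing, hitting and cover times.

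A common starting state is needed. Otherwise the trajectories could remain in two almost disconnected classes for an arbitrarily long time.

## 2 Preliminaries

All chains are irreducible on $[n]$, with $n\ge2$. We take $\varepsilon\in(0,1]$, $\delta\in(0,1/3]$ and $\pi_*\le1/n$. The letters $c,C$ denote positive universal constants whose values may change.

### 2.1 Testing closeness

For transition matrices $P,Q$, let
$$h^2(y)=\tfrac12\sum_{y'}\Big(\sqrt{P(y,y')}-\sqrt{Q(y,y')}\Big)^2\in[0,1].$$
Writing $\rho$ for the spectral radius, define
$$\kappa(P,Q)=-\log\rho\big(\mathrm{diag}(e^{-h^2})P\big),\qquad d(P,Q)=\min\{\kappa(P,Q),\kappa(Q,P)\}.$$
Thus $\kappa(P,Q)$ is the exponential rate of decay of $\mathbb E\exp(-\sum_{i<t}h^2(X_i))$ along a trajectory of $P$. It is positive whenever $P\ne Q$.

The hypotheses are $H_1:P=Q$ and $H_2:d(P,Q)\ge\varepsilon$. At each step the tester sees one more transition of each of two independent trajectories started at $o$. It may randomize, and it stops at a time $\tau$. It is *$\delta$-correct* if it returns the true hypothesis with probability at least $1-\delta$. It is a *batch* tester if $\tau$ is constant.

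The distance of Daskalakis, Dikkala and Gravin is $\mathrm{Dist}(P,Q)=1-\rho(\sqrt{P\circ Q})$, with product and root taken entrywise. The following comparison is proved in App. B.

**Lemma 2.1.**

- (a) We always have $\kappa(P,Q)\le4\,\mathrm{Dist}(P,Q)$.
- (b) If $P$ is reversible, then $\mathrm{Dist}(P,Q)\le25\,\kappa(P,Q)$.
- (c) If $P\le\Gamma Q$ entrywise with $\Gamma\ge e$, then $\mathrm{Dist}(P,Q)\le27\,\kappa(P,Q)\log\Gamma$.

For reversible chains, all our results therefore hold with $\mathrm{Dist}$ in place of $d$. For arbitrary chains with transition ratios in $[1/\Gamma,\Gamma]$, they hold up to a factor $\tilde{\mathcal O}(\log\Gamma)$. In general the distances differ: two deterministic cycles that differ by swapping two neighbours have $\mathrm{Dist}=1$ and $d=3/n$.

### 2.2 Excursions

Let $\pi$ be the stationary distribution of $P$. An *excursion* from $y$ is the path between two successive visits to $y$. Successive excursions are i.i.d., with mean length $1/\pi(y)$.

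Let $R(y,w)=R(w,y)$ be the expected time to go from $y$ to $w$ and back, with $R(y,y)=0$. For any irreducible chain and $w\ne y$, an excursion from $y$ visits $w$ with probability $1/(\pi(y)R(y,w))$ (Aldous and Fill, 2002, Chapter 2).

**Lemma 2.2.**

- (a) For $w\neq y$, a chain started at $w$ makes at most $x$ visits to $w$ before hitting $y$ with probability at most $x/(\pi(w)R(y,w))$.
- (b) If $R(y,w)\le k/\Lambda$, then $\lceil k\pi(y)\rceil$ excursions from $y$ contain at least $k\pi(w)/8$ visits to $w$, except with probability $e^{-\Lambda/16}$.

*Proof.* Write $R=R(y,w)$. The number of visits in (a) is geometric with parameter $1/(\pi(w)R)$, which proves (a).

Part (b) is trivial for $w=y$. Otherwise, by (a), each excursion contains more than $\pi(w)R/2$ visits to $w$ with probability at least $1/(2\pi(y)R)$. The number of such excursions is binomial with mean at least $k/(2R)\ge\Lambda/2$. By Chernoff's bound it is at least $k/(4R)$, except with probability $e^{-\Lambda/16}$. ∎

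## 3 Certifying closeness on a loop

We need a tester for independent samples in Hellinger distance, with unequal sample sizes. It combines the statistic of Chan et al. (2014) with the flattening idea of Diakonikolas and Kane (2016), and is analysed in App. B.

**Lemma 3.1.** Let $p,q$ be distributions on a finite set $\mathcal E$, and let $\eta\in(0,1]$ and $\theta\ge1$. Set
$$M_1=\frac{|\mathcal E|}{\theta\eta},\qquad M_2=\frac{C\theta\sqrt{|\mathcal E|}}{\eta}.$$
Using $\mathrm{Poi}(M_1)$ samples of $q$ and $\mathrm{Poi}(M_2)$ further samples of each distribution, one can distinguish $p=q$ from $\sum_e(\sqrt{p_e}-\sqrt{q_e})^2\ge\eta$ with error probability at most $1/4$.

Let $X$ be a path of $P$ and $Y$ an independent path of $Q$. A *loop* of $X$ is a pair $s<t$ with $X_s=X_t$. For a loop, set
$$N_y=\#\{s\le i<t:X_i=y\},\quad S=\{y:N_y>0\},\quad m=|S|,\quad D=t-s,\quad L_t=\log(100nt).$$
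The loop is *tight* if $\varepsilon D\ge20mL_t$.

Let $\bar P,\bar Q$ be obtained by merging all destinations outside $S$ into one symbol $*$. On $\mathcal E=S\times(S\cup\{*\})$, define
$$p(y,y')=\frac{N_y}{D}\bar P(y,y'),\qquad q(y,y')=\frac{N_y}{D}\bar Q(y,y').$$
We sample from these as in Daskalakis, Dikkala and Gravin (2018). Pick $y$ with probability $N_y/D$, and read the next unread transition out of $y$. For $p$ we read $X$ from time $t$ on, and for $q$ we read $Y$ from time $0$. On infinite trajectories, conditionally on $X_0,\dots,X_t$, this gives independent samples of $p$ and $q$.

> **Algorithm 1.** $\mathrm{Match}(X,Y)$, for finite paths $X,Y$.
>
> 1. For each tight loop $(s,t)$ of $X$ and each integer $\theta\in[1,\sqrt n]$, make one attempt:
>    - Restart the reading, and run the test of Lemma 3.1 independently $\lceil24L_t\rceil$ times with $\eta=\varepsilon/2$.
>    - If the paths supply all the requested transitions and a majority of the runs answers "equal", return 1.
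> 2. If no attempt succeeds, return 0.

We fix the auxiliary randomness of every attempt in advance. Extending the paths can then only change the output from 0 to 1.

Since $|\mathcal E|\le2m^2$ and $m/(\varepsilon D)\le1/(20L_t)$, an attempt requests Poisson numbers of transitions out of each $y$, with means at most
$$C\theta N_y\ \text{ from }X\qquad\text{and}\qquad C(n/\theta)N_y\ \text{ from }Y.\tag{1}$$

By Hoeffding's inequality, a majority on infinite trajectories errs with probability at most $(100nt)^{-3}$. Summing over $s,t,\theta$, the following event has probability at least $0.99$:

> $\mathcal G$: every attempt whose pair $(p,q)$ satisfies one of the two hypotheses of Lemma 3.1 has a correct majority.

### 3.1 Correctness

A match is unlikely when the chains are far, however long we observe them.

**Proposition 3.2.** If $\kappa(P,Q)\ge\varepsilon$, then with probability at least $0.9$, Match returns 0 on all prefixes of the two trajectories.

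*Proof.* We first show that, with probability at least $0.99$, every loop satisfies
$$\sum_yN_yh^2(y)\ge\varepsilon D-3L_t\qquad\text{and}\qquad\sum_yN_yP(y,S^c)\le4mL_t.\tag{2}$$

Let $B=\mathrm{diag}(e^{-h^2})P$. Since $B^D(y,y)^j\le B^{jD}(y,y)$ for all $j$, Gelfand's formula gives $B^D(y,y)\le\rho(B)^D\le e^{-\varepsilon D}$. Hence, for fixed $s<t$,
$$\mathbb E\Big[\mathbf 1\{X_s=X_t\}\exp\Big(-\sum_{s\le i<t}h^2(X_i)\Big)\Big]\le e^{-\varepsilon D}.$$
By Markov's inequality, $(s,t)$ is a loop violating the first bound with probability at most $(100nt)^{-3}$.

For a fixed set $S$, the inequality $(1-x)e^x\le1$ gives
$$\mathbb E\prod_{s\le i<t}\mathbf 1\{X_{i+1}\in S\}\,e^{P(X_i,S^c)}\le1.$$
So $(s,t)$ is a loop with support $S$ violating the second bound with probability at most $(100nt)^{-4|S|}$. There are at most $n^m$ sets of size $m$, and a union bound proves (2).

Now let $e_y=\sum_{y'}\big(\sqrt{\bar P(y,y')}-\sqrt{\bar Q(y,y')}\big)^2$. The destinations outside $S$ contribute at most $P(y,S^c)+Q(y,S^c)$ to $2h^2(y)$. Moreover,
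$$Q(y,S^c)\le2P(y,S^c)+2\Big(\sqrt{\bar P(y,*)}-\sqrt{\bar Q(y,*)}\Big)^2.$$
Therefore $h^2(y)\le e_y+\frac32P(y,S^c)$. On a tight loop, (2) then gives
$$\sum_{e\in\mathcal E}(\sqrt{p_e}-\sqrt{q_e})^2=\frac1D\sum_yN_ye_y\ge\varepsilon-\frac{9mL_t}{D}\ge\frac\varepsilon2 .$$
On $\mathcal G$, no attempt succeeds. ∎

### 3.2 Complexity

It remains to show that equal chains match quickly. For a large universal constant $C_0$, set
$$\Lambda=\Big\lceil C_0\log\frac2{\varepsilon\pi_*}\Big\rceil,\qquad b=\frac{\Lambda^5}{\varepsilon\pi_*},\qquad k_0=\Lambda^5b .$$
These quantities are used only in the analysis of Match. Since $n\le1/\pi_*$, we can make $(nk_0)^3e^{-\Lambda/16}$ as small as we wish by choosing $C_0$.

**Proposition 3.3.** Let $P=Q$ have stationary probabilities at least $\pi_*$. Let $X$ and $Y$ consist of $K$ and $K'$ excursions from $o$, where
$$K'\ge K\ge k_0\pi(o)\qquad\text{and}\qquad KK'\ge4n\,(k_0\pi(o))^2.\tag{3}$$
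Then $\mathrm{Match}(X,Y)=1$ with probability at least $0.8$.

The proof follows the first state whose number of visits, divided by its stationary probability, reaches a fixed level. That state carries a tight loop confined to its neighbourhood. A birthday argument then finds such a state in both paths.

*Proof.* Let $\theta=\min\{\lfloor K/(k_0\pi(o))\rfloor,\lfloor\sqrt n\rfloor\}$. By (3), each path has at least $k\pi(o)$ excursions, where its *budget* $k$ is $\theta k_0$ for $X$ and $(n/\theta)k_0$ for $Y$. Keep only the first $\lceil k\pi(o)\rceil$ excursions of each path.

By Markov's inequality, $X$ then has length at most $200nk_0$ with probability $0.99$. On this event, $L_t\le\Lambda$ for all its loops. All probabilities below refer to the paths continued indefinitely.

*Step 1: blocks.* Let $b_y=\lceil b\pi(y)\rceil\le2b\pi(y)$. A *block* at $y$ is a loop made of $b_y$ consecutive excursions from $y$. Call it *fine* if

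- (i) its length and support size satisfy $D\ge mb\pi_*/(2\Lambda^3)$, and
- (ii) either all its states $w$ have $R(y,w)\le\Lambda^2b$, or some state $w$ has $N_w>\Lambda b_w$.

We claim that a block is fine with probability at least $0.9$.

For (ii), consider the first state $w$ visited with $R(y,w)>\Lambda^2b$, if there is one. By the strong Markov property and Lemma 2.2(a), it receives at most $\Lambda b_w$ visits with probability at most $2/\Lambda$.

For (i), call a visited state $w$ *poor* if $N_w<b\pi(w)/\Lambda^3$. By Lemma 2.2(b), no state with $R(y,w)\le b/\Lambda$ is poor, except with probability $ne^{-\Lambda/16}$.

List the other visited states in order of first visit. By Lemma 2.2(a), each is poor with probability at most $\Lambda^{-2}$, given the past at its first visit. If at least half of the first $i$ are poor, and $2^{j-1}<i\le2^j$, then at least $2^{j-2}$ of the first $2^j$ are poor. For each $j$, this has probability at most $4/\Lambda^2$ by Markov's inequality.

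So at least half of the visited states are not poor, except with probability $ne^{-\Lambda/16}+4(2+\log_2n)/\Lambda^2$. This implies (i) and proves the claim.

Note that (i) gives $\varepsilon D\ge m\Lambda^2/2$. A fine block of $X$ is therefore tight.

*Step 2: leaders.* A *trial* consists of $\Lambda b_o$ consecutive excursions from $o$. Its *leader* is the first state $y$ to be visited $\Lambda b_y+1$ times in the trial, counting both endpoints. It exists because $o$ reaches this count at the end. Call the time of that visit the *leading time*.

Except with probability $n10^{-\Lambda}$, every state has a fine block among its first $\Lambda$ blocks after the start of the trial. The leader $y$ has completed its $\Lambda$ blocks by the leading time. Before that time, no state $w$ has more than $\Lambda b_w$ visits. Hence a fine block of the leader satisfies
$$N_w\le\Lambda b_w\quad\text{and}\quad R(y,w)\le\Lambda^2b\qquad\text{for all }w\in S.\tag{4}$$

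Say that the trial is *marked $y$* if:

- its leader is $y$, and one of these $\Lambda$ blocks is fine;
- either $y=o$, or $y$ receives at least $\pi(y)R(o,y)/2$ visits from the leading time until the next visit to $o$.

By Lemma 2.2(a), a trial is marked with probability at least $\frac12-n10^{-\Lambda}\ge\frac13$.

*Step 3: a common mark.* Take the first $\lfloor k/(4\Lambda b)\rfloor$ trials of each path. They leave at least $k\pi(o)/2$ excursions unused. The numbers $u$ and $u'$ of trials in $X$ and $Y$ satisfy $u,u'\ge\Lambda$ and $uu'\ge\Lambda n$.

Let $\mu(y)$ be the probability that a trial is marked $y$. States with $\mu(y)<1/(12n)$ have total mass at most $1/12$. So, as long as the marks seen in $Y$ have mass below $1/12$, the next trial brings a new mark of mass at least $1/(12n)$ with probability at least $1/6$.

By Chernoff's bound, the marks of $Y$ have total mass at least $\min\{1/12,\,u'/(144n)\}$, except with probability $e^{-u'/48}$. The $u$ trials of $X$ then miss all of them with probability at most $e^{-\Lambda/144}$. Thus, with probability at least $0.99$, some state $y$ is a mark in both paths.

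*Step 4: enough transitions.* Consider either path, with budget $k$, and a trial marked $y$.

- If $R(o,y)\le k/(2\Lambda)$, then by Lemma 2.2(b) the unused excursions contain at least $k\pi(y)/16$ visits to $y$.
- Otherwise the mark itself provides $k\pi(y)/(4\Lambda)$ visits.

In both cases the path contains at least $\lceil k\pi(y)/(8\Lambda)\rceil$ complete excursions from $y$ after the leading time.

Since $\Lambda^2b\le k/(8\Lambda^2)$, Lemma 2.2(b) applies to these excursions. Every $w$ with $R(y,w)\le\Lambda^2b$ receives at least $k\pi(w)/(64\Lambda)$ visits in them. Leading times are stopping times, so a union bound over trials and states makes all these applications of Lemma 2.2(b) valid with probability $0.99$.

Now take the fine block of $X$ at the common mark, and the attempt with parameter $\theta$. By (1) and (4), it requests from each path a Poisson number of transitions out of $w$, with mean at most $C(k/k_0)\Lambda b\pi(w)$. The supply is at least $(k/k_0)\Lambda^4b\pi(w)/64$.

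The auxiliary randomness is independent of the paths. By a Poisson tail bound, all requests are therefore met except with probability $2ne^{-\Lambda}$. Since $p=q$, the attempt succeeds on $\mathcal G$. The failure probabilities sum to less than $0.2$. ∎

## 4 Testing closeness

Throughout this section, the lower bounds are stated for $n=4m+2$ with $m\ge10^4$, for $\varepsilon\le10^{-3}$, and for every $\pi_*\le1/n$. They are proved in App. A. They hold even if the tester knows that both chains are reversible, or symmetric when $\pi_*=1/n$.

### 4.1 Batch setting

A batch tester must accept whatever number of excursions each trajectory happens to complete. This number has a polynomial lower tail, and that tail determines the dependence on $\delta$.

**Theorem 4.1.** For chains with stationary probabilities at least $\pi_*$, there is a $\delta$-correct batch tester using
$$\tilde{\mathcal O}\left(\frac1{\varepsilon\pi_*}\Big(\sqrt{\frac n\delta}+\frac1\delta\Big)\right)$$
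steps. Every $\delta$-correct batch tester needs $\frac{c}{\varepsilon\pi_*}\big(\sqrt{n/\delta}+1/\delta\big)$ steps.

The first term comes from both trajectories being unlucky, and the second from one of them being very unlucky. They exchange roles at $\delta=1/n$.

*Proof of the upper bound.* Observe $T$ steps and let $\ell=\lceil C\log(\delta^{-1}\log T)\rceil$. Let $K$ and $K'$ be the largest powers of two such that the trajectories complete $\ell K$ and $\ell K'$ excursions from $o$. If one does not exist, set it to $0$ and answer $H_2$.

Otherwise, cut the trajectories into $\ell$ pieces of $K$ and $K'$ excursions. Apply Match to the $\ell$ pairs, taking the piece with fewer excursions as its first argument. Answer $H_1$ if a majority of the outputs is 1.

For fixed $K,K'$, the outputs on infinite trajectories are i.i.d. There are at most $(1+\log_2T)^2$ possible pairs $(K,K')$. By Propositions 3.2 and 3.3 and Hoeffding's inequality, with probability $1-\delta/2$:

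- under $H_2$, the majority is 0 for every pair;
- under $H_1$, it is 1 for every pair that satisfies (3) once ordered.

It remains to bound the probability that (3) fails under $H_1$. Let $\alpha=3\ell k_0/T$. For $x\ge1$, Markov's inequality for the duration of $\lceil2\ell xk_0\pi(o)\rceil$ excursions gives
$$\mathbb P\big(K<xk_0\pi(o)\big)\le\alpha x,$$
and likewise for $K'$. The two variables are independent. Splitting according to the dyadic range of $K/(k_0\pi(o))$, we find that (3) fails with probability at most
$$2\alpha+\sum_{0\le j<\log_2(4n)}(\alpha2^{j+1})(4\alpha n2^{-j})\le2\alpha+8n\alpha^2\log_2(8n).$$
This is at most $\delta/2$ once $T\ge C\ell k_0\big(1/\delta+\sqrt{n\log(2n)/\delta}\big)$. ∎

### 4.2 Sequential setting

A sequential tester can wait for the excursions it needs. It does not know $\pi_*$, so the absence of a match is not yet evidence against $H_1$. We therefore compare matches between the two chains with matches of a chain against itself. A similar comparison underlies the statistic of Diakonikolas et al. (2021) used by Fawzi et al. (2022).

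> **Algorithm 2.** For levels $j=1,2,\dots$:
>
> 1. Perform $\ell_j=\lceil50\log(64j^2/\delta)\rceil$ rounds. Each round takes two new pieces $X,X'$ of the first trajectory and two new pieces $Y,Y'$ of the second. Each piece consists of $2^j$ excursions from $o$.
> 2. Let $c_1,c_2,s_1,s_2$ be the averages over these rounds of $\mathrm{Match}(X,Y)$, $\mathrm{Match}(Y,X)$, $\mathrm{Match}(X,X')$ and $\mathrm{Match}(Y,Y')$.
> 3. If $c_1\ge1/2$, answer $H_1$.
> 4. If $s_1-c_1\ge1/3$ or $s_2-c_2\ge1/3$, answer $H_2$.

**Theorem 4.2.** Algorithm 2 is $\delta$-correct for all pairs of irreducible chains. If $\pi_*$ is the smallest stationary probability of the two chains, then under either hypothesis
$$\mathbb E\tau=\tilde{\mathcal O}\left(\frac{\sqrt n\,\log(1/\delta)}{\varepsilon\pi_*}\right).$$

The algorithm uses only $n$, $\varepsilon$ and $\delta$. Its running time is polynomial in these inputs' values $n$, $1/\varepsilon$, $\log(1/\delta)$ and in the number of steps observed.

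*Proof.* Call level $j$ *accurate* if its four averages are within $0.1$ of their expectations. By Hoeffding's inequality, this fails with probability at most $\delta/(8j^2)$. So all levels are accurate with probability at least $1-\delta$.

*Correctness.* Under $H_1$ the four expectations are equal, so an accurate level cannot answer $H_2$. Under $H_2$, Proposition 3.2 gives $\mathbb Ec_1,\mathbb Ec_2\le0.1$, so an accurate level cannot answer $H_1$.

*Complexity.* Let $\pi_o$ be the smaller of the two stationary probabilities of $o$. Let $j_*$ be the first level with $2^{j_*}\ge2\sqrt n\,k_0\pi_o$. For $j\ge j_*$, apply Proposition 3.3 to the chain that attains $\pi_o$.

- Under $H_1$ it gives $\mathbb Ec_1\ge0.8$.
- Under $H_2$ it gives $\mathbb Es_1\ge0.8$ or $\mathbb Es_2\ge0.8$.

In either case an accurate level stops.

Levels use independent excursions, so level $j_*+i$ is reached with probability at most $24^{-i}$. The pieces of level $j$ have expected total length at most $4\ell_j2^j/\pi_o$. Summing over the levels gives
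$$\mathbb E\tau\le C\ell_{j_*}2^{j_*}/\pi_o\le C\sqrt n\,k_0\log(2j_*/\delta).\qquad∎$$

The dependence on $n$, $\varepsilon$ and $\pi_*$ cannot be improved by more than logarithmic factors.

**Theorem 4.3.** Every sequential tester that is $\delta$-correct for chains with stationary probabilities at least $\pi_*$ satisfies
$$\mathbb E\tau\ge c\left(\frac{\sqrt n}{\varepsilon\pi_*}+\frac{\log(1/\delta)}{\varepsilon}\right)$$
for some such pair under $H_1$, and for some such pair under $H_2$.

Finally, we can dispense with $\varepsilon$, in the sense of Daskalakis and Kawase (2017).

**Theorem 4.4.** There is a stopping rule, using only $n$ and $\delta$, with the following properties. If $P=Q$, it stops with probability at most $\delta$. If $P\ne Q$, it stops after $\tilde{\mathcal O}\big(\sqrt n\log(1/\delta)/(d\pi_*)\big)$ expected steps. Here $d=d(P,Q)$ also replaces $\varepsilon$ in the hidden logarithms.

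*Proof.* For each $i\ge1$, run Algorithm 2 on the same trajectories with tolerance $2^{-i}$ and risk $\delta/(2i^2)$, omitting step 3. Consult copy $i$ from time $i$ on, and stop at the first answer $H_2$. A union bound handles $P=Q$. If $P\ne Q$, the proof of Theorem 4.2 bounds the stopping time of copy $i=\lceil\log_2(2/d)\rceil$. ∎

## 5 Conclusion

We have determined the batch and sequential complexities of testing closeness of irreducible Markov chains, up to logarithmic factors. Once the data are dependent, sequential stopping improves the worst case from $1/\delta$ to $\log(1/\delta)$ and removes the need to know anything about the chains.

Three questions remain open. We have not optimized the logarithms, including the way $\log(1/\delta)$ combines with $n$ and $\pi_*$ in the sequential bound. We do not cover the distance $\mathrm{Dist}$ for non-reversible pairs with unbounded transition ratios. We also do not treat tolerant testing.

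## A Lower bounds and their proofs

### A.1 The hard chains

The states are the pairs $(i,a)$ with $i\in\{0,\dots,2m\}$ and $a\in\{+,-\}$, and $o=(0,+)$. Index $0$ is the *centre*, indices $1,\dots,m$ are *shallow leaves*, and the others are *deep leaves*.

Define $\omega\ge1$ by $2(1+2m\omega)=1/\pi_*$, and set
$$\beta=100\varepsilon,\qquad T_0=\frac{m\omega}{20\beta}\ge\frac{c}{\varepsilon\pi_*}.$$
Fix a horizon $T\ge T_0$ and let $\gamma=\beta T_0/T\le\beta$. Put $\eta_i=\beta/m$ for shallow leaves and $\eta_i=\gamma/m$ for deep leaves.

For $\sigma\in\{0,1\}^{2m+1}$, the chain $P_\sigma$ moves as follows:

- from $(0,a)$ to $(i,a)$ with probability $\eta_i$, for each leaf $i$;
- from a leaf state $(i,a)$ to $(0,a)$ with probability $\eta_i/\omega$;
- from any $(i,a)$ to $(i,-a)$ with probability $4^{\sigma_i}\beta$;
- otherwise it stays in place.

This chain is irreducible. It is reversible for the weights $1$ at the centre and $\omega$ at the leaves. Its smallest stationary probability is $\pi_*$, and it is symmetric when $\omega=1$.

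The first coordinate is a Markov chain whose law does not depend on $\sigma$. It leaves a deep leaf with probability $1/(20T)$ per step, so it stays there for $T$ steps with probability at least $0.95$.

Suppose that $\sigma$ and $\sigma'$ differ at every leaf, and let $A=\sqrt{P_\sigma\circ P_{\sigma'}}$. Then $h^2\ge\beta/2$ at the leaves, and $A$ is self-adjoint for the same weights. In the weighted inner product, writing $f_i$ for $f(i,a)$,
$$\langle f,(I-A)f\rangle\ge\sum_a\Big[\frac\beta m\sum_{i=1}^m(f_0-f_i)^2+\frac{\beta\omega}2\sum_{i=1}^{2m}f_i^2\Big]\ge\frac\beta4\langle f,f\rangle .$$
The last step uses $(f_0-f_i)^2\ge f_0^2/2-f_i^2$ and $m\ge4$. Hence $\mathrm{Dist}\ge\beta/4$, and $d\ge\varepsilon$ by Lemma 2.1(b).

We compare two priors: $(P_\sigma,P_\sigma)$ under $H_1$, and $(P_\sigma,P_{\sigma'})$ under $H_2$. The leaf bits of $\sigma$ are independent and uniform, and $\sigma'$ complements them.

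Let $O_T$ be the overlap of the two resulting laws of the first $T$ steps, that is, one minus their total variation distance. A $\delta$-correct batch tester of length at most $T$ forces $O_T\le2\delta$.

### A.2 Both trajectories are trapped

Take $\sigma_0=\sigma_0'=0$. A transition out of index $i$ depends on $\sigma$ only through $\sigma_i$. Two paths with no common leaf therefore have the same probability under both priors.

Let $v=\lfloor\sqrt m/10\rfloor\ge10$. Each departure from the centre goes to a deep leaf with probability $\gamma/(\gamma+\beta)\ge T_0/(2T)$.

There is no common leaf up to time $T$ if the following events all occur:

- each trajectory reaches a deep leaf within its first $v$ departures;
- the leaves chosen until then by one trajectory differ from those chosen by the other;
- each trajectory then stays in its deep leaf for $T$ steps.

Given which departures are deep, the second event has probability at least $1-v^2/m\ge0.99$. Thus
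$$O_T\ge0.99\cdot0.95^2\,\big(1-e^{-vT_0/(2T)}\big)^2.\tag{5}$$
At $T_1=vT_0/10$, this exceeds $0.88$.

*Proof of Theorem 4.3.* Use the horizon $T_1$, and average over the priors. The event that the tester answers $H_1$ by time $T_1$ has probability at least $1-\delta-\mathbb E\tau/T_1$ under the first prior. It has probability at most $\delta$ under the second. The difference is at most $0.12$, so
$$\mathbb E\tau\ge T_1/5\ge c\sqrt n/(\varepsilon\pi_*)$$
under the first prior. Exchanging the hypotheses gives the same bound under the second.

For the other term, compare the fixed pairs $(P_\sigma,P_\sigma)$ and $(P_\sigma,P_{\sigma'})$. Each step contributes at most $C\beta$ to their Kullback–Leibler divergence, in either direction. The chain rule and data processing give
$$C\beta\,\mathbb E\tau\ge\mathrm{KL}(1-\delta,\delta)\ge c\log(1/\delta)$$
under either pair, as in the appendix of Fawzi et al. (2022). ∎

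For a batch tester of length $T$, inequality (5) at horizon $T_1$ first shows that $T>T_1$. At horizon $T$, it then gives $2\delta\ge c(vT_0/T)^2$. This proves the term $\sqrt{n/\delta}/(\varepsilon\pi_*)$ in Theorem 4.1.

### A.3 One trajectory is trapped at once

Now let $\sigma_0$ also be uniform, and put $\sigma_0'=1-\sigma_0$. Consider the pairs of paths $(x,x')$ of length $T$ such that:

- $x$ stays at $o$ until it moves to a deep leaf that it never leaves, or stays at $o$ throughout;
- $x'$ does not visit the leaf entered by $x$.

Let $\alpha_s(x)$ be the probability of a path $x$ when its centre bit is $s$, averaged over the leaf bits. The two priors give such a pair the probabilities
$$\tfrac12\sum_s\alpha_s(x)\alpha_s(x')\qquad\text{and}\qquad\tfrac12\sum_s\alpha_s(x)\alpha_{1-s}(x').$$
Staying at $o$ is more likely with centre bit $0$, so $\alpha_0(x)\ge\alpha_1(x)$. Both probabilities are therefore at least $\frac12\alpha_1(x)\big(\alpha_0(x')+\alpha_1(x')\big)$.

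With centre bit $1$, the first move away from $o$ enters a deep leaf with probability $\gamma/(\gamma+5\beta)\ge T_0/(6T)$. The path then stays there with probability at least $0.95$.

The other path enters deep leaves at most $1/0.95$ times in expectation. By symmetry, it visits a given one with probability at most $2/m$.

Summing over the pairs gives $2\delta\ge O_T\ge T_0/(7T)$. This proves the term $1/(\delta\varepsilon\pi_*)$ and completes the proof of Theorem 4.1. ∎

## B Technical lemmas

### B.1 Proof of Lemma 2.1

We use Kingman's inequality (1961). For nonnegative matrices $M,M'$ and $0<\lambda<1$, with powers taken entrywise,
$$\rho(M^\lambda\circ M'^{\,1-\lambda})\le\rho(M)^\lambda\rho(M')^{1-\lambda}.$$
Write $A=\sqrt{P\circ Q}$, $B=\mathrm{diag}(e^{-h^2})P$ and $\kappa=\kappa(P,Q)\le1$.

(a) By Cauchy–Schwarz, row $y$ of $P^{1/4}\circ Q^{3/4}$ sums to at most $\sqrt{1-h^2(y)}$. So $M=\mathrm{diag}(e^{h^2/2})(P^{1/4}\circ Q^{3/4})$ is substochastic. Since $A=M^{2/3}\circ B^{1/3}$, we get $\rho(A)\le e^{-\kappa/3}\le1-\kappa/4$.

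(b) Let $f>0$ satisfy $Bf=e^{-\kappa}f$, with unit norm in $L^2(\pi)$. Put
$$\nu=\pi f^2,\qquad E=1-\langle f,Pf\rangle_\pi,\qquad H=\sum_y\nu(y)h^2(y).$$
Then
$$E+H\le\langle f,e^{h^2}f\rangle_\pi-\langle f,Pf\rangle_\pi=(1-e^{-\kappa})\langle f,e^{h^2}f\rangle_\pi\le e\kappa .$$

Let $F=\mathrm{diag}(\nu)P$, $G=\mathrm{diag}(\nu)Q$ and $a=\sqrt{F\circ G}$. In the Frobenius norm,
$$\|\sqrt a-\sqrt F\|^2\le\|\sqrt G-\sqrt F\|^2=2H .$$
Reversibility gives $\|\sqrt F-\sqrt{F^\top}\|^2=2E$. Hence $\|\sqrt a-\sqrt{a^\top}\|^2\le16H+4E$.

Kingman's inequality and the Rayleigh quotient at $\sqrt\nu$ now give
$$\rho(A)\ge\rho\big(\sqrt{A\circ A^\top}\big)\ge\sum_{y,y'}\sqrt{a(y,y')a(y',y)}=1-H-\tfrac12\|\sqrt a-\sqrt{a^\top}\|^2\ge1-9e\kappa .$$

(c) Let $\alpha=1/\log\Gamma$. For $0\le x\le\Gamma$,
$$x^{1+\alpha}-x-\alpha(x-1)\le9(\sqrt x-1)^2 .$$
Indeed, the left side is at most $(x-1)^2$ for $x\le4$, and at most $(e-1)x$ for $4<x\le\Gamma$.

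Apply this with $x=P(y,y')/Q(y,y')$, multiply by $Q(y,y')$ and sum over $y'$. It follows that $M=\mathrm{diag}(e^{-18h^2})\big(P\circ(P/Q)^\alpha\big)$ is substochastic, with $0/0=0$.

For $\lambda=2\alpha/(1+2\alpha)$, we have $\mathrm{diag}(e^{-18h^2})P\le A^\lambda\circ M^{1-\lambda}$. Also, $B=\big(\mathrm{diag}(e^{-18h^2})P\big)^{1/18}\circ P^{17/18}$. Two applications of Kingman's inequality give $\rho(B)\le\rho(A)^{\lambda/18}$. Since $\lambda\ge2\alpha/3$, we conclude that $\kappa\ge\alpha\,\mathrm{Dist}/27$. ∎

### B.2 Proof of Lemma 3.1

Let $C_1$ be the constant in $M_2$, and put $a_e=M_2p_e$ and $b_e=M_2q_e$. The samples give independent counts
$$W_e\sim\mathrm{Poi}(M_1q_e),\qquad U_e\sim\mathrm{Poi}(a_e),\qquad V_e\sim\mathrm{Poi}(b_e).$$
We answer "equal" when
$$Z=\sum_e\frac{(U_e-V_e)^2-U_e-V_e}{W_e+1}<C_1^{3/2}\theta^2 .$$

Each numerator has mean $(a_e-b_e)^2$ and variance $2(a_e+b_e)^2+4(a_e+b_e)(a_e-b_e)^2$. Define
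$$\mu=\sum_e\frac{(a_e-b_e)^2}{W_e+1},\qquad s^2=\sum_e\frac{b_e^2}{(W_e+1)^2},\qquad G^2=\sum_e\frac{(a_e+b_e)^2}{(W_e+1)^2}\le8s^2+2\mu .$$
Given $W$, the statistic $Z$ has mean $\mu$ and variance at most $2G^2+4G\mu$.

Since $\mathbb E(W_e+1)^{-2}\le2/(M_1q_e)^2$, we have $\mathbb Es^2\le2C_1^2\theta^4$. So $s\le7C_1\theta^2$ with probability at least $0.95$. If $p=q$, then on this event Chebyshev's inequality bounds the conditional error probability by $784/C_1$.

Otherwise, let $x_e=(\sqrt{p_e}-\sqrt{q_e})^2$ and $x=\sum_ex_e\ge\eta$. By Cauchy–Schwarz,
$$x^2\le\frac{\mu}{M_2^2}\sum_{e:\,p_e\ne q_e}\frac{(W_e+1)\,x_e}{(\sqrt{p_e}+\sqrt{q_e})^2}.$$
The last sum has expectation at most $|\mathcal E|+M_1x$. Hence, with probability at least $0.95$,
$$\mu\ge\frac{M_2^2x^2}{20(|\mathcal E|+M_1x)}\ge\frac{M_2^2\eta^2}{20(|\mathcal E|+M_1\eta)}\ge\frac{C_1^2\theta^2}{40}.$$

On the intersection of the two events, $G\le C\mu/C_1$, so the conditional variance is at most $C\mu^2/C_1$. For $C_1$ large enough, $Z\ge\mu/2\ge C_1^{3/2}\theta^2$ with conditional probability at least $0.95$. Both error probabilities are then below $1/4$. ∎
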